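\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{The Bernoulli property for counter-twisting linked twist maps\\ up to the critical shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a counter-twisting linked twist map on the torus is Bernoulli whenever the product of its two shear strengths exceeds $4$. The twists may be nonlinear, and their winding numbers and the widths of their annuli are arbitrary. For linear twists we also treat the critical product $4$, where the induced map has parabolic branches. In particular the symmetric linear family with shear $\alpha$ is Bernoulli if and only if $\alpha\geq 2$. The proof needs no complexity estimates: we show that eigenfunctions have bounded variation, and then that hyperbolicity forces their derivatives to vanish.
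\end{abstract}

\section{Introduction}
\label{sec:intro}

Linked twist maps (LTMs) are built from two twists supported on crossing annuli. They are among the simplest area-preserving maps that are hyperbolic without being uniformly so, and they are a standard model for the stirring of viscous fluids \cite{SOW06}. When the two twists reinforce each other, their mixing properties have been understood since \cite{BE80,Woj80,Prz83}. This paper concerns the \emph{counter-twisting} case, in which they oppose each other.

Fix $0<a,b<1$ and positive integers $k,l$. On the torus $\mathbb{R}^2/\mathbb{Z}^2$ consider the annuli $P=\{0\leq y\leq b\}$ and $Q=\{0\leq x\leq a\}$, and put $R=P\cup Q$. Let $f:[0,b]\to[0,k]$ and $g:[0,a]\to[0,l]$ be increasing $C^2$ bijections, with \emph{shear strengths}
\[ \alpha=\min f'>0,\qquad \beta=\min g'>0. \]
Define $F,G:R\to R$ by
\[ F(x,y)=\begin{cases}(x+f(y),y) & \text{on } P,\\ (x,y) & \text{elsewhere,}\end{cases}\qquad
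G(x,y)=\begin{cases}(x,y-g(x)) & \text{on } Q,\\ (x,y) & \text{elsewhere.}\end{cases} \]
The counter-twisting LTM is $H=G\circ F$, a homeomorphism of $R$ preserving the area $\mu$. We have put the minus sign in $G$, so that our product $\alpha\beta$ is positive. The \emph{symmetric family} $H_\alpha$, $\alpha>1$, consists of the maps with linear $f,g$, $k=l=1$ and $a=b=1/\alpha$.

The map $H$ has non-zero Lyapunov exponents when $\alpha\beta>4$ \cite{Woj80,Prz83}, but ergodicity has been proved only on smaller parameter sets. Przytycki \cite{Prz83} obtained the Bernoulli property for $k,l\geq2$ and $\alpha\beta>C_0\approx17.244$. Pathak \cite{Pat23} obtained ergodicity for linear twists with arbitrary $k,l$ and $\alpha\beta\geq12.04$. The closest work to ours is that of Myers Hill \cite{MH23}, who proved that $H_\alpha$ is Bernoulli for $3>\alpha>\alpha_0\approx2.1319$ and indicated how the upper restriction could be removed. The expected range is $\alpha\beta>4$ in general \cite{Pat23}, and $\alpha\geq2$ for $H_\alpha$ \cite{MH23}. We confirm both expectations.

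\begin{thm}
\label{thm:main}
Suppose that either
\begin{enumerate}[(i)]
\item $\alpha\beta>4$, or
\item $\alpha\beta=4$ and $f,g$ are linear.
\end{enumerate}
Then $H$ has the Bernoulli property.
\end{thm}

Since $H_\alpha$ is known to be non-ergodic for $\alpha<2$ (see \cite{SOW06,MH23}), the constant $4$ cannot be lowered, and the symmetric family is completely classified.

\begin{cor}
\label{cor:sharp}
The map $H_\alpha$ has the Bernoulli property if and only if $\alpha\geq2$.
\end{cor}

The proofs in \cite{Prz83,Pat23,MH23} follow an individual unstable manifold and show that it grows faster than the singularities cut it. This requires a quantitative margin of hyperbolicity, and it is explained in \cite{MH23} why such estimates for the usual induced map cannot reach $\alpha=2$. We argue in measure instead. The points whose stable or unstable leaf is shorter than $\delta$ occupy an area $O(\delta)$. Combined with Hopf's argument, this shows that every bounded eigenfunction of $H$ has bounded variation on a suitable open set. Its derivative is then a finite measure carrying a field of directions. Each direction is expanded in forward or in backward time, and cutting a measure into pieces does not reduce its total mass, so the measure must be zero.

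The bound on short leaves is in the spirit of Sinai's method for local ergodicity \cite{SC87,LW95}, and in case (ii) we borrow from \cite{LW95} the device of counting visits to a region of definite expansion. Our bounded variation argument takes the place of the local ergodic theorem of those papers. That the critical map should be induced away from its parabolic region was suggested in \cite{MH23}, following \cite{MSW23}.

Section \ref{sec:background} states the results that we quote. Section \ref{sec:returns} describes the induced map, and section \ref{sec:leaves} constructs its stable and unstable leaves. The main step is the variation lemma of section \ref{sec:variation}. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, and section \ref{sec:remarks} records what remains open.

\section{Background results}
\label{sec:background}

Away from finitely many $C^2$ arcs, $H$ and $H^{-1}$ are $C^2$ with bounded first and second derivatives. The theory of Katok and Strelcyn \cite{KS86} therefore applies; see \cite[Appendix]{Prz83} or \cite{SOW06} for its application to LTMs. We need only the following consequence.

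\begin{fact}
\label{fact:KS}
Suppose that the Lyapunov exponents of $H$ are non-zero almost everywhere. Then, up to a null set, $R$ is the union of at most countably many ergodic components of positive measure. Each component is the disjoint union of some finite number $n$ of sets which are cyclically permuted by $H$ and on which $H^n$ is Bernoulli. In particular, if $H$ is also weakly mixing then it is Bernoulli.
\end{fact}

Next let $O$ be an open subset of the plane with coordinates $(s,u)$. A bounded function $\phi:O\to\mathbb{C}$ has \emph{bounded variation} if its distributional derivatives are finite measures on $O$. We then write
\[ V_\phi=(\partial_u\phi,-\partial_s\phi)=v\,\nu, \]
where $\nu$ is a finite positive measure and $v:O\to\mathbb{C}^2$ is Borel with $\|v\|=1$. Throughout, $\|\cdot\|$ is the maximum norm. One may think of $v$ as the tangent to the level curves of $\phi$.

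\begin{fact}
\label{fact:BV}
Let $\phi$ have bounded variation on $O$.
\begin{enumerate}[(a)]
\item If $\Psi$ is a $C^2$ diffeomorphism defined on $O$, then $V_{\phi\circ\Psi^{-1}}=\pm\Psi_*\big((D\Psi\,v)\,\nu\big)$, the sign being that of $\det D\Psi$.
\item If $\tau$ is a real $C^2$ function without critical points on an open subset of $O$, and $N\subset\mathbb{R}$ is a null Borel set, then $d\tau(v)=0$ at $\nu$-almost every point of $\tau^{-1}(N)$.
\end{enumerate}
\end{fact}

Part (a) is the chain rule for smooth $\phi$, and follows in general by mollification. By (a), part (b) reduces locally to the case $\tau=u$, where it says that $\partial_s\phi$ gives no mass to subsets of $\mathbb{R}\times N$. This holds because $|\partial_s\phi|$ is the integral over $u$ of the variation measures of the slices $\phi(\cdot,u)$ \cite[\S3.11]{AFP00}.

\section{Structure of return times}
\label{sec:returns}

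From now on we assume (i) or (ii), and $C$ denotes constants depending only on $H$. Multiply the coordinate $y$ by $\kappa=\sqrt{\alpha/\beta}$, and keep the old names for the rescaled data. The torus becomes $\mathbb{R}/\mathbb{Z}\times\mathbb{R}/\kappa\mathbb{Z}$, and
\[ a<1,\qquad b<\kappa,\qquad f(b)=k,\qquad g(a)=l\kappa,\qquad \alpha=\beta\geq2. \]
In case (i) we have $\alpha>2$. In case (ii) we have $f(y)=2y$ and $g(x)=2x$.

Let $S$ be the open rectangle $(0,a)\times(0,b)$. Since $F$ and $G$ act by rotations on horizontal and vertical circles, their first return maps $F_S,G_S$ are area-preserving bijections of $S$. Almost everywhere $G_S\circ F_S$ is the first return map of $H$ to $S$. Almost every $H$-orbit visits $S$, because almost all of these rotations are irrational.

It is convenient to treat $F_S$ and $G_S$ as a single map. Let $X=S_0\sqcup S_1$ consist of two copies of $S$, and define $\Phi:X\to X$ to be $F_S:S_0\to S_1$ and $G_S:S_1\to S_0$. We write $z_m=\Phi^m z$. Use the coordinates $(s,u)=(x,y)$ on $S_0$ and $(s,u)=(y,x)$ on $S_1$, and set $h=f$ on $S_0$ and $h=-g$ on $S_1$. Then
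\begin{equation}
\label{eq:branch}
\Phi(s,u)=\big(u,\ s+jh(u)-c\big),\qquad |h'|\geq\alpha,
\end{equation}
where $j=j(z)\geq1$ is the return time and $c=c(z)$ is an integer multiple of $1$ or $\kappa$ respectively. The inverse $\Phi^{-1}$ has the same form once $s$ and $u$ are exchanged. We refer to this symmetry as \emph{time reversal}.

The \emph{flight} of $z\in S_0$ is the sequence $z,Fz,\dots,F^{j}z$; for $z\in S_1$ use $G$ instead. Let $\Delta(z)$ be the distance from the flight to $\partial S$, and call $z$ \emph{regular} if $\Delta(z)>0$. A \emph{cell} is the set of regular points in one copy with given values of $j$ and $c$. We write $\Phi_z$ for the formula (\ref{eq:branch}) with $j,c$ frozen at their values at $z$.

\begin{lemma}
\label{lemma:flight}
\begin{enumerate}[(a)]
\item $\mu\{\Delta\leq\epsilon\}\leq C\epsilon$ for all $\epsilon>0$.
\item If $\|w-z\|<\Delta(z)$ and $\|\Phi_zw-\Phi_zz\|<\Delta(z)$, then $w$ lies in the cell of $z$. In particular cells are open.
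\end{enumerate}
\end{lemma}

\begin{proof}
We work in $S_0$; the other copy is treated in the same way. The sets $F^i\{j>i\}$, $i\geq0$, are disjoint, and $F$ preserves area. So the set of $z$ for which one of $z,\dots,F^{j-1}z$ is within $\epsilon$ of $\partial S$ has measure at most that of the $\epsilon$-neighbourhood of $\partial S$. The same bound holds for the last point $F_Sz$ of the flight. This proves (a).

For (b), lift to the plane. The displacement $F^iw-F^iz$ is an affine function of $i$. Its norm is less than $\Delta(z)$ at $i=0$ and at $i=j(z)$, hence at every $i$ in between. Thus $F^iw$ lies in $S$ when $F^iz$ does, and outside $\overline S$ otherwise, and $j$ and $c$ agree at $w$ and $z$.
\end{proof}

Call a non-zero vector $v=(v_s,v_u)\in\mathbb{C}^2$ \emph{unstable} if $|v_s|\leq|v_u|$ and \emph{stable} if $|v_s|\geq|v_u|$. We add the word \emph{strictly} when the inequality is strict. On a cell, $D\Phi$ has the form
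\[ M=\begin{pmatrix}0&1\\1&d\end{pmatrix},\qquad |d|\geq j\alpha\geq2. \]
By the mean value theorem, the difference of two points of a cell is also transformed by a matrix of this form. The triangle inequality gives the familiar cone property:
\begin{enumerate}[label=(\textbf{C}):]
\item If $v$ is (strictly) unstable then so is $Mv$, and $\|Mv\|=|(Mv)_u|\geq(j\alpha-1)|(Mv)_s|=(j\alpha-1)\|v\|$. The same holds for $M^{-1}$ and stable vectors, with $s$ and $u$ exchanged.
\end{enumerate}

Let $\mathcal{S}^+$ be the set of $z$ such that $z_m$ is not regular for some $m\geq0$. Define $\mathcal{S}^-$ likewise with $m<0$. A non-regular point lies on one of countably many curves $s+ih(u)=\text{const}$ with $i\geq1$, and their tangents $(-ih',1)$ are strictly stable. Pulling back and using (\textbf{C}) and time reversal, we obtain:
\begin{enumerate}[label=(\textbf{S}):]
\item $\mathcal{S}^+$ is covered by countably many level curves of $C^2$ functions without critical points, all having strictly stable tangents. The same holds for $\mathcal{S}^-$ with strictly unstable tangents.
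\end{enumerate}
In particular $\mathcal{S}^\pm$ are null, and $\mathcal{S}^+\cap\mathcal{S}^-$ is countable.

We now fix an open set $U\subset X$ of definite expansion and a rate $\lambda>1$. In case (i) take $U=X$ and $\lambda=\alpha-1$. In case (ii) take $\lambda=3$, and let $U$ be the set of points whose flight has its second point outside $\overline S$. In that case a regular point is in $U$ if and only if $j\geq2$. In both cases
\begin{equation}
\label{eq:rate}
j\alpha-1\geq\lambda\ \text{ at regular points of } U,\qquad j\alpha-1\geq1\ \text{ everywhere.}
\end{equation}
The regular half-orbits which avoid $U$ form the sets
\[ \Omega^+=\{z\notin\mathcal{S}^+ : z_m\notin U \text{ for all } m\geq0\},\qquad \Omega^-=\{z\notin\mathcal{S}^- : z_m\notin U\text{ for all } m<0\}. \]
These are empty in case (i). To control them in case (ii), put $\sigma=1$ on $S_0$, $\sigma=-1$ on $S_1$, and
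\[ t=u+\sigma s. \]
Thus $t=x+y$ on $S_0$ and $t=x-y$ on $S_1$. The level lines of $t$ are neither strictly stable nor strictly unstable.

\begin{lemma}
\label{lemma:neutral}
In case (ii), $t(\Omega^+)$ and $t(\Omega^-)$ are null subsets of $\mathbb{R}$. In particular $U$ is non-empty.
\end{lemma}

\begin{proof}
Time reversal preserves $t$ up to sign, so it suffices to treat $\Omega^+$. Consider two regular points with $j=1$ in the same copy, whose coordinates $s,t$ differ by $\delta s,\delta t$. By (\ref{eq:branch}), the $u$-coordinates of their images differ by $2\sigma\,\delta t-\delta s-\delta c$. Put $\rho=\frac13\min\{1-a,\kappa-b\}$. If $|\delta s|,|\delta t|\leq\rho$ then $\delta c=0$, since otherwise the two images could not both lie in $S$. So the points share a cell.

For two points in a common cell with $j=1$, the map $\Phi$ sends $(\delta s,\delta t)$ to $(\delta t-\sigma\,\delta s,\ \sigma\,\delta t)$. The sign $\sigma$ alternates, so after $n$ such steps
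\begin{equation}
\label{eq:shear}
|\delta t_n|=|\delta t|,\qquad |\delta s_n|=|\delta s-\sigma n\,\delta t|,
\end{equation}
where $\sigma$ is the initial sign.

Suppose that $t(\Omega^+)$ has positive outer measure. Then so does $t(\Omega')$ for some $\Omega'\subset\Omega^+$ which lies in one copy and on which $s$ varies by at most $\rho/2$. Fix a large integer $K$. By the Lebesgue density theorem there are $0<\eta\leq\rho/12$ and $2K+1$ consecutive intervals of length $\eta$, each meeting $t(\Omega')$. Using every other interval, choose $z^0,\dots,z^K\in\Omega'$ with
\[ \eta\leq t(z^{i+1})-t(z^i)\leq3\eta. \]
Let $n=\lfloor\rho/(6\eta)\rfloor\geq\rho/(12\eta)$. By (\ref{eq:shear}) and induction on $m\leq n$, the $m$th images of $z^i$ and $z^{i+1}$ satisfy $|\delta s_m|\leq\rho/2+3m\eta\leq\rho$ and $|\delta t_m|\leq\rho$, and so share a cell. Hence $z^0$ and $z^K$ also visit the same cells up to time $n$. For this pair (\ref{eq:shear}) gives
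\[ |\delta s_n|\geq nK\eta-\rho/2\geq K\rho/12-\rho/2, \]
which exceeds the diameter of $S$ when $K$ is large. This is a contradiction.
\end{proof}

\section{Constructing long leaves}
\label{sec:leaves}

For $m\geq0$ count the visits of $z$ to $U$ by
\[ N_m(z)=\#\{0\leq i<m : z_i\in U\},\qquad N_{-m}(z)=\#\{-m\leq i<0 : z_i\in U\}. \]
Given $0<r\leq1$, put $r_m=r_m(z)=r\lambda^{-N_m(z)}$ for $m\in\mathbb{Z}$. We say that $z$ is \emph{$r$-good} if
\[ \Delta(z_m)>r_m\quad\text{and}\quad\Delta(z_{-m-1})>r_{-m}\qquad\text{for all } m\geq0. \]
The two conditions are exchanged by time reversal.

\begin{lemma}
\label{lemma:tail}
The points of $U$ which are not $r$-good form a set of measure at most $Cr$.
\end{lemma}

\begin{proof}
Fix $N\geq0$. The sets $\Phi^m\{z\in U : N_m(z)=N\}$, $m\geq0$, are pairwise disjoint. Indeed, for $N=0$ only $m=0$ occurs, and for $N\geq1$ a point of the $m$th set made its $N$th most recent visit to $U$ exactly $m$ steps earlier. Since $\Phi$ preserves $\mu$, the set of $z\in U$ violating the first condition at some $m$ with $N_m(z)=N$ has measure at most $\mu\{\Delta\leq r\lambda^{-N}\}$.

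Similarly the sets $\Phi^{-m-1}\{z\in U : N_{-m}(z)=N\}$ are disjoint, since a point of the $m$th set makes its $(N+1)$th future visit to $U$ at time $m+1$. This gives the same bound for the second condition. Now apply Lemma \ref{lemma:flight}(a) and sum over $N$.
\end{proof}

Fix $n\geq1$. A \emph{forward $n$-cell} is a set of points $z$ for which the cells of $z_0,\dots,z_{n-1}$ are prescribed. A \emph{backward $n$-cell} is defined by prescribing the cells of $z_{-1},\dots,z_{-n}$. These sets are open, and on them we define respectively
\[ A=u\circ\Phi^n,\quad J^+=|\partial_uA|\qquad\text{and}\qquad B=s\circ\Phi^{-n},\quad J^-=|\partial_sB|. \]
Our leaves are level curves of $A$ and $B$.

\begin{lemma}
\label{lemma:leaf}
Let $z$ be $r$-good and $n\geq1$. There is a graph $\Gamma^s=\{u=\gamma(s) : |s-s(z)|\leq r\}$ through $z$ which lies in the forward $n$-cell of $z$, and such that every $w\in\Gamma^s$ satisfies
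\[ A(w)=A(z),\qquad \|w_n-z_n\|\leq r_n,\qquad J^+(w)\leq CJ^+(z). \]
Moreover $|\gamma'|\leq1$, and $|\gamma'|\leq1/\lambda$ if $z\in U$.

There is likewise a graph $\Gamma^u$ of slope at most $1$ over $|u-u(z)|\leq r$, which passes through $z$ and lies in its backward $n$-cell. On it $B(w)=B(z)$, $\|w_{-n}-z_{-n}\|\leq r_{-n}$ and $J^-(w)\leq CJ^-(z)$.
\end{lemma}

\begin{proof}
By time reversal it is enough to construct $\Gamma^s$. For $m=n,n-1,\dots,0$ we construct graphs $\Gamma_m$ through $z_m$ of functions $u=\gamma_m(s)$, defined for $|s-s(z_m)|\leq r_m$, with $|\gamma_m'|\leq1$. Start with $\gamma_n$ constant. Suppose $\Gamma_{m+1}$ is given, and let $j,c$ be the data of $z_m$. The preimage of $\Gamma_{m+1}$ under $\Phi_{z_m}$ is the curve
\[ s=\gamma_{m+1}(u)-jh(u)+c,\qquad |u-u(z_m)|\leq r_{m+1}. \]
Here $u$ stays in the domain of $h$, because $r_{m+1}\leq r_m<\Delta(z_m)$. Along this curve $|ds/du|\geq j\alpha-1\geq r_m/r_{m+1}$ by (\ref{eq:rate}). It therefore contains a graph $\Gamma_m$ over $|s-s(z_m)|\leq r_m$, of slope at most $1/(j\alpha-1)$. The curve $\Gamma_m$ and its image under $\Phi_{z_m}$ lie within $r_m<\Delta(z_m)$ of $z_m$ and $z_{m+1}$ respectively. By Lemma \ref{lemma:flight}(b), $\Gamma_m$ lies in the cell of $z_m$. So $\Gamma^s=\Gamma_0$ has all the stated properties, except possibly the bound on $J^+$.

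In case (ii), $J^+$ is constant on each $n$-cell and we are done. In case (i), write $D\Phi^m(0,1)=(\xi_{m-1},\xi_m)$ and $q_m=\xi_{m+1}/\xi_m$. With $j_m=j(z_m)$ we have
\[ J^+=\prod_{m=0}^{n-1}|q_m|,\qquad q_m(w)=j_mh'(u(w_m))+\frac{1}{q_{m-1}(w)},\qquad |q_m|\geq j_m\alpha-1\geq\max\{j_m,\lambda\}, \]
where $1/q_{-1}=0$. Let $D_m=|q_m(w)/q_m(z)-1|$ and $D_{-1}=0$. Since $\|w_m-z_m\|\leq\lambda^{-m}$, subtracting the recurrences at $w$ and $z$ gives
\[ D_m\leq\lambda^{-m}\max|h''|+\lambda^{-2}D_{m-1}. \]
Hence $\sum_mD_m\leq C$, and $J^+(w)/J^+(z)\leq\exp\sum_mD_m$ is bounded independently of $n$.
\end{proof}

\section{Variation lemma}
\label{sec:variation}

Let $\chi$ be a Borel function on $R$ with $|\chi|\leq1$ and $\chi\circ H=\omega\chi$, where $|\omega|=1$. After setting $\chi=0$ on an invariant null set, we may assume that this equation holds everywhere. Define $\phi$ on $X$ by $\phi=\chi$ on $S_0$ and $\phi=\chi\circ F^{-1}$ on $S_1$. For regular $z\in S_0$ we have $F^{j-1}z=H^{j-1}z$, and for regular $z\in S_1$ we have $G^jz=H^jF^{-1}z$. So at regular points
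\begin{equation}
\label{eq:eigen}
\phi\circ\Phi=\omega^{j-1}\phi\ \text{ on } S_0,\qquad \phi\circ\Phi=\omega^{j}\phi\ \text{ on } S_1.
\end{equation}
On each cell the multiplier is a constant of modulus one.

\begin{lemma}
\label{lemma:BV}
The function $\phi$ has bounded variation on $U$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small and put $r=2\delta\lambda/(\lambda-1)$. Let $\mathcal{P}$ be the set of pairs $(z,z')\in U\times U$ lying in the same copy with $\|z-z'\|\leq\delta$. Let $\mathcal{G}\subset\mathcal{P}$ consist of the pairs in which both points are $r$-good. We claim that
\begin{equation}
\label{eq:Hopf}
\phi(z)=\phi(z')\quad\text{for almost every }(z,z')\in\mathcal{G}.
\end{equation}

Fix $n\geq1$ and $(z,z')\in\mathcal{G}$. Let $u=\gamma(s)$ be the leaf $\Gamma^s$ of $z$, and let $s=\tilde\gamma(u)$ be the leaf $\Gamma^u$ of $z'$. If $|s-s(z)|\leq r$ then
\[ |\gamma(s)-u(z')|\leq r/\lambda+\delta\leq r,\qquad |\tilde\gamma(\gamma(s))-s(z)|\leq r/\lambda+2\delta=r. \]
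So $\tilde\gamma\circ\gamma$ is a contraction of an interval into itself, and the two leaves meet in a single point $w=w(z,z')$. We first show that for every Borel function $e\geq0$,
\begin{equation}
\label{eq:AC}
\iint_{\mathcal{G}}e(w(z,z'))\,dz\,dz'\leq C\int_Xe\,d\mu,
\end{equation}
with $C$ independent of $n$.

Let $W^+$ be a forward $n$-cell and $W^-$ a backward $n$-cell. By (\textbf{C}), the difference of two distinct points of $W^+$ with the same value of $A$ is strictly stable, and so is the kernel of $dA$. Similarly $B$ gives strictly unstable vectors on $W^-$. Consequently the three maps
\[ (s,A)\text{ on }W^+,\qquad (B,u)\text{ on }W^-,\qquad (B,A)\text{ on }W^+\cap W^- \]
are diffeomorphisms onto their images. Also $|\partial_sA|\leq J^+$ and $|\partial_uB|\leq J^-$. The absolute Jacobians of the three maps are therefore $J^+$, $J^-$ and at most $2J^+J^-$.

On $\mathcal{G}\cap(W^+\times W^-)$ use the variables $s(z),A(z),B(z'),u(z')$. The point $w$ lies in $W^+\cap W^-$ and is determined by $A(w)=A(z)$ and $B(w)=B(z')$. Using Lemma \ref{lemma:leaf}, and then integrating out the bounded variables $s$ and $u$, we get
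\begin{align*}
\iint_{\mathcal{G}\cap(W^+\times W^-)}e(w)\,dz\,dz'&=\int\frac{e(w)}{J^+(z)J^-(z')}\,ds\,dA\,dB\,du\\
&\leq C\int\frac{e(w)}{J^+(w)J^-(w)}\,dA\,dB\leq 2C\int_{W^+\cap W^-}e\,d\mu.
\end{align*}
The sets $W^+\cap W^-$ are disjoint, so summing over them proves (\ref{eq:AC}).

Now let $\psi$ be Lipschitz on each copy with constant $L$, and put $e=|\phi-\psi|$. The points $z,w$ share a forward $n$-cell, and $w,z'$ share a backward $n$-cell. By (\ref{eq:eigen}) and Lemma \ref{lemma:leaf},
\begin{align*}
|\phi(z)-\phi(z')|&\leq|\phi(z_n)-\phi(w_n)|+|\phi(w_{-n})-\phi(z'_{-n})|\\
&\leq e(z_n)+e(w_n)+e(w_{-n})+e(z'_{-n})+L\big(r_n(z)+r_{-n}(z')\big).
\end{align*}
Integrate over $\mathcal{G}$. By the invariance of $\mu$ and by (\ref{eq:AC}) applied to $e\circ\Phi^{\pm n}$, the first four terms contribute at most $C\|e\|_{L^1}$. By Poincar\'e recurrence $r_{\pm n}\to0$ almost everywhere on $U$, so the contribution of the last term tends to $0$ as $n\to\infty$. Since $\|e\|_{L^1}$ can be made arbitrarily small, (\ref{eq:Hopf}) follows.

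By Lemma \ref{lemma:tail}, $\mathcal{P}\setminus\mathcal{G}$ has measure at most $C\delta^3$. Hence
\[ \iint_{\mathcal{P}}|\phi(z)-\phi(z')|\,dz\,dz'\leq C\delta^3. \]
We finish by mollification, as in \cite{BBM01}. Let $\eta_\delta$ be a standard mollifier supported in the ball of radius $\delta$, so that $\|\nabla\eta_\delta\|\leq C\delta^{-3}$. At points of $U$ further than $\delta$ from its boundary,
\[ \nabla(\phi*\eta_\delta)(z)=\int\big(\phi(z')-\phi(z)\big)\nabla\eta_\delta(z-z')\,dz'. \]
The $L^1$ norm of $\nabla(\phi*\eta_\delta)$ over these points is therefore at most $C$. Letting $\delta\to0$ shows that the derivatives of $\phi$ are finite measures on $U$.
\end{proof}

\begin{lemma}
\label{lemma:vanish}
The function $\phi$ is almost everywhere constant on each connected component of $U$.
\end{lemma}

\begin{proof}
Write $V_\phi=v\,\nu$ on $U$; we must show that $\nu=0$. Split $U$ into the set $E^u$ where $v$ is unstable and the set $E^s$ where $v$ is strictly stable.

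We first check that $\nu$-almost every point of $E^u$ lies outside $\mathcal{S}^+$ and returns to $U$. By (\textbf{S}) and Fact \ref{fact:BV}(b), $v$ is strictly stable $\nu$-almost everywhere on $\mathcal{S}^+ \cap U$. So $\nu(E^u\cap\mathcal{S}^+)=0$. If $z\in E^u\setminus\mathcal{S}^+$ never returns to $U$, then we are in case (ii) and $t(\Phi z)$ belongs to the null set $t(\Omega^+)$. Apply Fact \ref{fact:BV}(b) to $\tau=t\circ\Phi$ on each cell. It gives $dt(D\Phi\,v)=0$ at $\nu$-almost every such $z$. But $z\in U$, so $D\Phi\,v$ is strictly unstable by (\textbf{C}) and (\ref{eq:rate}), and cannot be annihilated by $dt$. These points therefore form a $\nu$-null set too.

Up to a $\nu$-null set, $E^u$ is thus the disjoint union of countably many Borel sets $E_i$, each with a constant first return time $n_i$ to $U$ and each contained in one forward $n_i$-cell. On an open neighbourhood of $E_i$, the map $\Phi^{n_i}$ is a diffeomorphism into $U$, and $\phi\circ\Phi^{n_i}$ is a unimodular constant times $\phi$. By Fact \ref{fact:BV}(a) and (\textbf{C}), $\nu$-almost all of $\Phi^{n_i}E_i$ lies in $E^u$, and
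\[ \nu(\Phi^{n_i}E_i)=\int_{E_i}\|D\Phi^{n_i}v\|\,d\nu\geq\lambda\,\nu(E_i). \]
The sets $\Phi^{n_i}E_i$ are disjoint, because the first return map is injective. Summing gives $\nu(E^u)\geq\lambda\,\nu(E^u)$. Since $\nu$ is finite, $\nu(E^u)=0$.

For $E^s$ we go backwards in time. A strictly stable vector is tangent neither to the curves covering $\mathcal{S}^-$ nor to the level lines of $t$. So Fact \ref{fact:BV}(b) and Lemma \ref{lemma:neutral} give $\nu(E^s\cap(\mathcal{S}^-\cup\Omega^-))=0$. Every other point of $E^s$ has a regular backward orbit which returns to $U$. Along this return, strictly stable vectors remain strictly stable and are never contracted. The last step inverts a flight starting in $U$, and so expands them by at least $\lambda$. The same summation gives $\nu(E^s)\geq\lambda\,\nu(E^s)$, so $\nu(E^s)=0$.
\end{proof}

In case (ii) it remains to pass from $U$ to all of $X$. Some care is needed, because $H_2$ has periodic segments which disconnect $S$ (the periodic segments noted in \cite[\S7]{MH23}).

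\begin{lemma}
\label{lemma:constant}
The function $\phi$ is almost everywhere constant on $S_0$ and on $S_1$.
\end{lemma}

\begin{proof}
In case (i) this is Lemma \ref{lemma:vanish}, so assume (ii). Let $Z\subset X$ be the set of points having no neighbourhood on which $\phi$ is almost everywhere constant. We must show that $Z$ is empty. For regular $z$, (\ref{eq:eigen}) shows that $z\in Z$ if and only if $\Phi z\in Z$. Also $Z\cap U=\varnothing$ by Lemma \ref{lemma:vanish}. Therefore
\begin{equation}
\label{eq:Z}
Z\subset(\mathcal{S}^+\cup\Omega^+)\cap(\mathcal{S}^-\cup\Omega^-).
\end{equation}
Since $\mathcal{S}^+\cap\mathcal{S}^-$ is countable, $t(Z)$ is null by Lemma \ref{lemma:neutral}. Call a non-empty level set of $t$ in one copy a \emph{chord}. In the $(x,y)$ coordinates, chords have slope $-1$ in $S_0$ and slope $1$ in $S_1$. Off $Z$, the function $\phi$ agrees almost everywhere with a locally constant function, and almost every chord misses $Z$. So on each copy $\phi$ is almost everywhere a function of $t$. It follows that $Z$ is a union of chords.

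By (\textbf{S}), a chord meets $\mathcal{S}^+\cup\mathcal{S}^-$ in a countable set. By (\ref{eq:Z}), all other points of a chord in $Z$ lie in $\Omega^+\cap\Omega^-$, so their forward and backward flights have $j=1$. If $\Gamma\subset Z\cap S_0$ is a chord, then $F\Gamma$ is thus a segment of slope $1$ in $\overline S$, and is contained in a chord $\Gamma'\subset Z\cap S_1$. For the same reason $F^{-1}\Gamma'\subset\overline S$, which forces $F\Gamma=\Gamma'$. Arguing likewise for $G$, and for chords in $S_1$, we see that $F$ and $G^{-1}$ each map the chords of $Z\cap S_0$ onto the chords of $Z\cap S_1$.

Suppose that there is a chord $\Gamma\subset Z\cap S_0$. The map $F$ fixes the horizontal sides of $S$ pointwise, $G^{-1}$ fixes the vertical sides pointwise, and both change the slope of $\Gamma$. So $\Gamma$ cannot join two opposite closed sides. The half-turn $(x,y)\mapsto(a-x,b-y)$ commutes with $F$ and $G$, and up to this symmetry $\Gamma$ joins $(0,d)$ to $(d,0)$ for some $d<\min\{a,b\}$. Then $F\Gamma$ joins $(d,0)$ to $(2d,d)$, and $G^{-1}\Gamma$ joins $(0,d)$ to $(d,2d)$. Both are chords, so $a=2d=b$. Now $k=2b=2a<2$ gives $k=1$ and $a=b=\frac12$. Then $l\kappa=2a=1$ and $\kappa>b$ give $l=\kappa=1$. Hence $H=H_2$, and
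\[ Z\cap S_0\subset\{x+y=\tfrac14\}\cup\{x+y=\tfrac34\},\qquad Z\cap S_1\subset\{|x-y|=\tfrac14\}. \]

Let $p_-,p_0,p_+$ be the values of $\phi$ on the three resulting regions of $S_0$, in increasing order of $x+y$. Let $q$ be its value on the region $|x-y|<\frac14$ of $S_1$. We apply (\ref{eq:eigen}) in four places.
\begin{itemize}
\item In $S_0$ near $(\frac18,0)$ and near $(\frac38,\frac12)$ we have $j=1$, giving $q=p_-$ and $q=p_+$.
\item In $S_1$ near $(0,\frac18)$ we have $j=1$, giving $p_-=\omega q$.
\item In $S_0$ near $(\frac14,\frac14)$, which is fixed by $F^2$, we have $j=2$, giving $q=\omega p_0$.
\end{itemize}
So $\omega p_0=q=\omega q$, and $p_-=p_0=p_+=q$. This contradicts $\Gamma\subset Z$. Thus $Z\cap S_0$ is empty, and hence so is $Z\cap S_1$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi$ be a bounded eigenfunction of $H$ with eigenvalue $\omega$, normalised as in section \ref{sec:variation}. By Lemma \ref{lemma:constant}, the associated function $\phi$ takes constant values $c_0$ on $S_0$ and $c_1$ on $S_1$. Points close to the midpoint of the bottom side of $S$ return at once under $F$, so $c_1=c_0$ by (\ref{eq:eigen}). Points close to the midpoint of the left side return at once under $G$, so $c_0=\omega c_1$. Thus $\chi=c_0$ almost everywhere on $S$, and $\omega c_0=c_0$. Almost every orbit visits $S$, so $\chi=c_0$ almost everywhere on $R$. An unbounded eigenfunction can be truncated to the invariant sets $\{|\chi|\leq K\}$. Hence every eigenfunction is constant, that is, $H$ is weakly mixing.

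In particular $H$ is ergodic, and so is its first return map $\Phi^2|_{S_0}$. Let $n_m$ be the time of the $m$th return of $z\in S$ under $H$. By the ergodic theorem and Kac's formula, for almost every $z$,
\[ \frac{n_m}{m}\to\frac{\mu(R)}{\mu(S)},\qquad \frac{N_{2m}(z)}{m}\to\frac{\mu(U)}{\mu(S)}>0. \]
By (\textbf{C}) and (\ref{eq:rate}), $\|DH^{n_m}_z(0,1)\|\geq\lambda^{N_{2m}(z)}$. So the top Lyapunov exponent of $H$ is positive. The other is negative, because $H$ preserves area. Fact \ref{fact:KS} now shows that $H$ is Bernoulli.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
For $\alpha\geq2$ apply Theorem \ref{thm:main}. For completeness we recall the obstruction when $1<\alpha<2$. With $a=1/\alpha$ and $p=a/(2+\alpha)$, direct calculation gives the orbit
\[ (p,p)\xrightarrow{F}(a-p,p)\xrightarrow{G}(a-p,a-p)\xrightarrow{F}(p,a-p)\xrightarrow{G}(p,p), \]
which lies in the open square $S$. Near it $H_\alpha$ is affine, with derivative of determinant $1$ and trace $2-\alpha^2\in(-2,2)$. Small ellipses about $(p,p)$ are therefore invariant under $H_\alpha^2$, and $H_\alpha$ is not ergodic.
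\end{proof}

\section{Final remarks}
\label{sec:remarks}

The number of pieces into which the singularities cut a curve plays no part in the proof. Their geometry enters only through the area bound of Lemma \ref{lemma:flight} and the transversality (\textbf{S}). This is why the threshold $\alpha_0$ of \cite{MH23}, which comes from a one-step expansion condition, does not appear, and why all $k,l,a,b$ can be treated at once. The price is that the argument is qualitative and gives no rate of mixing.

Two parameter regimes are left open. The first is that of nonlinear twists with $\alpha\beta=4$ exactly, where the proof of Lemma \ref{lemma:neutral} does not apply. The second is $\alpha\beta<4$ outside the symmetric family. Corollary \ref{cor:sharp} shows that $4$ is the best constant valid for all counter-twisting LTMs, but we do not claim that every map below this threshold is non-ergodic.

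\end{document}
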